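# Traveling dispersive shock waves in the Kawahara equation, water waves and fiber optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-convex dispersion can resolve a jump into a traveling dispersive shock wave (TDSW), whose core is a steady transition from a constant state to a periodic wavetrain. Sprenger and Hoefer computed such transitions for the Kawahara equation with jumps $\Delta\gtrsim0.58$ and left their existence open. We prove that they exist for every $\Delta\ge 0.72$. The wavetrain is uniquely determined by the speed, which gives an exact generalized Rankine–Hugoniot relation. We also prove that there is a nonlinear threshold: TDSWs cease to exist strictly before their speed reaches the linear spectrum. The construction is stable under conservative perturbations. It yields lossless undular bores of the full gravity–capillary water wave problem with Bond number below $1/3$, and TDSWs of the nonlinear Schrödinger equation with third order dispersion. The proofs use no computer assistance.

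## 1. Introduction

When third and fifth order dispersion compete, weakly nonlinear long waves obey the Kawahara equation
$$u_t+uu_x+u_{xxx}+u_{xxxxx}=0. \tag{1}$$
A traveling wave $u=f(\xi)$, $\xi=x-ct$, that vanishes at $-\infty$ satisfies
$$-cf+\tfrac12f^2+f''+f''''=0. \tag{2}$$
We call $f$ a *TDSW* if it decays exponentially as $\xi\to-\infty$ and approaches a nonconstant periodic solution $F<0$ as $\xi\to+\infty$. Its *jump* is $\Delta=-\langle F\rangle$, where brackets denote the mean. The condition $F<0$ distinguishes a shock from a train of solitary waves on the upstream level.

For $c<0$, set $f=2c\,v(z)$, $z=|c|^{1/4}\xi$ and $P=|c|^{-1/2}$. Then
$$v''''+Pv''+v-v^2=0, \tag{3}$$
with conserved energy
$$H=v'v'''-\tfrac12v''^2+\tfrac P2v'^2+G(v),\qquad G(v)=\tfrac12v^2-\tfrac13v^3. \tag{4}$$
A TDSW has $H=0$.

### 1.1. Related work: dispersive shock waves

Sprenger and Hoefer [1] identified TDSWs in simulations of step data for (1), and credit related simulations to Bakholdin. They approximated the jump condition by a Stokes expansion and observed a threshold $\Delta\approx0.58$. They asked whether these waves can be proved to exist, and whether they occur in the nonlinear Schrödinger (NLS) equation with third order dispersion.

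Later work placed TDSWs in Whitham modulation theory [2, 3] and computed connections between distinct wavetrains [3, 4, 5]. Those constructions are asymptotic or numerical. Heteroclinic connections have been proved with computer assistance for a cubic Swift–Hohenberg equation [6].

### 1.2. Related work: solitary and periodic waves

Buffoni, Champneys and Toland [7] proved that (3) has a horseshoe of solitary waves for $P$ slightly above $-2$. Buffoni, Groves and Toland [8] transferred it to water waves with Bond number above $1/3$. We use their center manifold reduction in the opposite regime $P\ge0$.

Other tools are also borrowed. Topological shooting for fourth order equations is developed in [9]. The substitution $\rho=|v'|^{3/2}$ and the resulting twist property appear in [9, 10]. The series for the unstable manifold is an instance of the parameterization method [11]. The trapping argument adapts the KAM proof of stability at a Hamiltonian–Hopf point [12].

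### 1.3. Overview of this work

**Theorem 1 (Kawahara equation).**

(a) *For each $c<-1/4$, equation (2) has exactly one bounded negative solution $F_c$ of zero energy, up to translation. It is a hyperbolic periodic orbit with one crest per period. The jump $\Delta(c)=-\langle F_c\rangle$ is analytic in $c$, and*
$$-\tfrac47\Delta<c<-\tfrac12\Delta. \tag{5}$$
*Every bounded nonzero solution that decays at $-\infty$ and is nonpositive for large $\xi$ converges exponentially to a translate of $F_c$. Beyond its last zero, its troughs deepen monotonically.*

(b) *A TDSW exists for every $c\le-9/25$, and for every jump $\Delta\ge18/25$.*

(c) *There is $c_*<-1/4$ such that no TDSW has speed $c>c_*$.*

Thus the infimum of the possible jumps lies between $7/16$ and $18/25$. By (5), every TDSW travels strictly faster than the classical shock, whose velocity is $-\Delta/2$.

Write $V_P$ for the solution of (3) corresponding to $F_c$. We construct it for all $0\le P<2$.

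**Theorem 2 (water waves and optics).** *There is $\epsilon_0>0$ such that the following solutions exist for all $0\le P\le5/3$ and $0<\epsilon<\epsilon_0$.*

(a) *A solution of the steady water wave problem (8), with Bond number, Froude number and surface elevation*
$$B=\tfrac13-\tfrac{P}{45}\epsilon^2+O(\epsilon^4),\quad \mathrm{Fr}^2=1-\tfrac1{45}\epsilon^4+O(\epsilon^6),\quad \eta=-\tfrac2{135}\epsilon^4v_\epsilon(\epsilon x).$$

(b) *A solution $\psi=e^{-it}A(x-ct)$ of the NLS equation (9), with*
$$\beta_3=\tfrac34-\tfrac{3P}{64}\epsilon^2+O(\epsilon^4),\quad c=1+\tfrac1{128}\epsilon^4+O(\epsilon^6),\quad |A|=1+\tfrac1{144}\epsilon^4v_\epsilon(\epsilon\xi).$$

*In each case $v_\epsilon$ is uniformly bounded. It converges exponentially to $0$ at $-\infty$ and to a nonconstant positive periodic function at $+\infty$. That periodic orbit tends to $V_P$ as $\epsilon\to0$.*

Section 2 reduces both physical problems to perturbations of (3). Section 3 constructs the wavetrain. Section 4 proves the theorems, and Section 5 discusses what remains open.

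## 2. Universality of the traveling wave equation

Consider a sufficiently smooth family
$$w''''+\lambda_2w''+\lambda_0w=\mathcal N(w,w',w'',w''';\lambda),\qquad\lambda=(\lambda_0,\lambda_2), \tag{6}$$
with a first integral $\mathcal H$. We assume that $\mathcal N$ and $\mathcal H$ vanish to second order at the zero state. At $\lambda=0$, we assume that the coefficient $\kappa$ of $w^2$ in $\mathcal N$ is nonzero and that the Hessian of $\mathcal H$ has rank three. Set
$$\lambda_0=\epsilon^4,\qquad\lambda_2=P\epsilon^2,\qquad w=\kappa^{-1}\epsilon^4v(\epsilon\xi). \tag{7}$$

**Lemma 1.** *As $\epsilon\to0$, equation (6) converges to (3), and $\epsilon^{-12}\mathcal H$ converges to a nonzero multiple of $H$. The convergence is in $C^2$ on bounded sets, uniformly for bounded $P$.*

*Proof.* The derivative $w^{(j)}$ has order $\epsilon^{4+j}$. Every nonlinear term except $\kappa w^2$ is therefore $O(\epsilon^9)$, which gives the first claim.

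Similarly, $\mathcal H=\sum_{n=8}^{12}\epsilon^n\mathcal H_n+O(\epsilon^{13})$. Each $\mathcal H_n$ is a quadratic form plus $C_nv^3$, with $C_n=0$ for $n<12$. They do not all vanish, since otherwise the Hessian would involve only $w''w'''$ and $w'''^2$.

The first nonzero $\mathcal H_n$ is a first integral of (3). The cubic terms in its derivative give $\partial\mathcal H_n/\partial v'''=-3C_nv'$. Hence $\mathcal H_n+3C_nH$ is a first integral independent of $v'''$. Differentiating along the flow shows successively that it is independent of $v''$, $v'$ and $v$. So $\mathcal H_n=-3C_nH$ and $n=12$. ∎

### 2.1. Water waves

In units of the upstream depth and speed, the stream function is harmonic in $0<y<1+\eta(x)$ and vanishes at $y=0$. On the free surface,
$$\Psi=1,\qquad \tfrac12\mathrm{Fr}^2(|\nabla\Psi|^2-1)+\eta=\frac{B\eta''}{(1+\eta'^2)^{3/2}}. \tag{8}$$

We use the following reduction [8]. For $(B,\mathrm{Fr})$ near $(1/3,1)$, all small bounded solutions lie on a four-dimensional center manifold, which has any prescribed finite smoothness in the state and parameters. The flow on it is Hamiltonian, and its small bounded orbits solve (8). Its eigenvalues at the uniform stream are the four small roots of
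$$\mathrm{Fr}^2s\cot s=1-Bs^2.$$
At $(1/3,1)$ they form one Jordan block, whose eigenvector has nonzero $\eta$ component.

It follows that $\eta,\eta',\eta'',\eta'''$ are local coordinates, that $w=\eta$ satisfies (6), and that the Hamiltonian has a Hessian of rank three. Expanding $s\cot s=1-s^2/3-s^4/45+\cdots$ shows that $(B,\mathrm{Fr})\mapsto\lambda$ is locally invertible. It also turns (7) into the parameter values of Theorem 2(a).

Finally, (8) has a second uniform stream with $\eta\sim-\frac23(1-\mathrm{Fr}^2)$. This equilibrium of (6) satisfies $\lambda_0/\eta\to\kappa$, so $\kappa=-135/2$.

### 2.2. Nonlinear fiber optics

The optical model considered in [1] is
$$i\psi_t+\tfrac12\psi_{xx}+ib\psi_{xxx}-|\psi|^2\psi=0,\qquad b=\beta_3/6. \tag{9}$$
Put $\psi=e^{-it}A(\xi)$, $A=Re^{i\phi}$ and $k=\phi'$. Then (9) holds if
$$\begin{aligned}
&b\left(RR''-\tfrac12R'^2-\tfrac32R^2k^2\right)+\tfrac12R^2k-\tfrac c2(R^2-1)=0,\\
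&-b\left(Rk''+3R'k'+3R''k-Rk^3\right)+\tfrac12(R''-Rk^2)+cRk+R-R^3=0.
\end{aligned}$$
These are the integrated imaginary part and the real part of the profile equation. A first integral is
$$\mathcal H=-b\,\mathrm{Im}(\bar A'A'')+\tfrac14|A'|^2-\tfrac14(1-|A|^2)^2.$$

With $R=1+w$, the first equation can be solved analytically for $k$:
$$k=2cw-2bw''+(12bc^2-3c)w^2+\cdots.$$
The omitted terms are nonlinear monomials other than $w^2$. The second equation then becomes (6), with
$$\lambda_0=\frac{c^2-1}{b^2},\qquad\lambda_2=\frac{1-8bc}{4b^2}.$$
These are local parameters near $(b,c)=(1/8,1)$. At that point $\kappa=144$, and the quadratic part of $\mathcal H$ is $2b^2(w'w'''-\frac12w''^2)$, which has rank three. Lemma 1 applies, and (7) gives the parameter values of Theorem 2(b).

## 3. Periodic wave solutions

Until Section 4.4 we take $0\le P<2$, and a *solution* of (3) means a nontrivial one with $H=0$. Reversing $z$ preserves solutions. We use three elementary facts.

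1. A solution continues as long as $v$ is bounded. By interpolation, a bound for $v$ on a half line also bounds its derivatives.
2. At a critical point, $v''^2=2G(v)$. Critical points with $0<v<3/2$ are therefore nondegenerate, none has $v>3/2$, and every zero of $v$ is a sign change. A solution reaching $3/2$ from below crosses that level. Indeed, if $v'=0$ there then $v''=0$ and $v'''>0$, because $v'''=0$ would give $v''''=3/4$ and a strict minimum. The solution then increases without bound, and we say that it *escapes*.
3. The origin is a saddle-focus, so a solution tending to it changes sign infinitely often. The other equilibrium has $H=1/6$. Hence no solution is bounded and monotone on a half line.

### 3.1. Comparison of monotone segments

Start a solution at an extremum in $(0,3/2)$ with $v'''=g$. Its *next level* is its value at the first later point where $v'=0$ or $v\in\{0,3/2\}$.

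**Lemma 2.** *For a fixed type and value of the initial extremum, the next level is nondecreasing in $g$. Its $g$-derivative is positive wherever it lies in $(0,3/2)$.*

*Proof.* On a monotone segment, regard $\rho=|v'|^{3/2}$ as a function of $v$. Then $H=0$ becomes
$$\rho_{vv}=-\tfrac34P\rho^{-1/3}-\tfrac32G(v)\rho^{-5/3}, \tag{10}$$
whose right side is nondecreasing in $\rho$. At the initial value $v_0$, put $h=\sqrt{2G(v_0)}$ and $y=\sqrt{2|v-v_0|/h}$. Taylor expansion gives
$$\rho=(hy)^{3/2}\left(1\pm\frac{gy}{2h}+O(y^2)\right), \tag{11}$$
with the plus sign at a minimum.

For two values of $g$, the difference of the functions $\rho$ therefore starts from zero with a definite sign. By (10), its modulus is convex and grows along the segment. So the initially faster solution travels at least as far.

The same argument for the linearization of (10) shows that $|\partial_g\rho|$ grows along the segment. If an interior next level had zero $g$-derivative, the expansion (11) at the far end would give $\partial_g\rho\to0$, a contradiction. ∎

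Now start at a minimum $m\in(0,3/2)$ with $g=0$, and call the next level $\Phi(m)$. The function $\Phi$ is continuous and $\Phi(m)>m$. If $\Phi(m)<3/2$ is attained at $z=T$, define
$$e(m)=v'''(T)=\int_0^T(v^2-v)\,dz. \tag{12}$$
By reflection, a zero of $e$ gives a positive periodic solution with one maximum per period.

### 3.2. Bounds on the wavetrain

**Lemma 3.** *Suppose $e(m)=0$. Let $M=\Phi(m)$, $\mu=\langle v\rangle$ and $\gamma=\langle(v-\mu)^3\rangle$. Then*
$$\tfrac14<m<1<M<1.4,\qquad\gamma>0,\qquad\tfrac78<\mu<1.$$
*If $P\ge3/2$, then $M<1.28$.*

*Proof. Shape.* The functions $q=v'^2$ and $r=v'''/v'$ are even about both extrema. They are therefore smooth functions of $v\in[m,M]$, with $q_v=2v''$ and $q_{vv}=2r$.

The quantity $v'''+Pv'$ vanishes at $z=0,T$ and has derivative $v(v-1)$. Hence $m<1<M$ and $r+P<0$ in $(m,M)$. The inequality also holds at the ends, where (3) gives
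$$r+P=-\chi(v),\qquad\chi(v)=\frac{|v-1|}{\sqrt{1-2v/3}}.$$

Equation (3) reads $qr_v+\frac12(r+P)q_v+v-v^2=0$. Differentiating twice gives
$$qr_{vv}+\tfrac32q_vr_v+r(r+P)=2v-1, \tag{13}$$
$$qr_{vvv}+\tfrac52q_vr_{vv}+(5r+P)r_v=2. \tag{14}$$
At a maximum of $r_v$ on $[m,M]$, even at an endpoint, the first two terms of (14) are nonpositive. Since $5r+P<0$, this maximum is negative. Thus $q_{vvv}<0$ on $[m,M]$.

*Extrema.* Taylor's theorem gives $0=q(M)\le q_v(m)(M-m)+r(m)(M-m)^2$. Therefore $1-m<M-m\le2m/(1-m)$, and $m>2-\sqrt3>1/4$.

At $v=M$, equation (13) gives $\chi(\chi+P)/(2M-1)<1$. This ratio increases with $M$ and $P$. It exceeds $1$ at $(M,P)=(1.4,0)$ and at $(1.28,3/2)$, which proves the upper bounds.

*Skewness.* The distribution of the values of $v$ has density proportional to $q^{-1/2}$ on $(m,M)$. For $m<a\le(m+M)/2$, the function $q(a+t)-q(a-t)$ is strictly concave on $[0,a-m]$. It is nonnegative at both ends, hence positive inside.

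Taking $a=(m+M)/2$ shows that $\mu<(m+M)/2$. Now take $a=\mu$, and let $\delta(t)$ be the density at $\mu+t$ minus the density at $\mu-t$. Then $\delta<0$ for $0<t<t_0=\mu-m$, and $\delta\ge0$ for $t>t_0$. Since $\int_0^\infty t\delta\,dt=0$,
$$\gamma=\int_0^\infty t(t^2-t_0^2)\delta\,dt>0.$$

*Mean.* Averaging (3) gives $\langle v^2\rangle=\mu$. The variance is thus $\sigma^2=\mu(1-\mu)$, and $\mu<1$. Put
$$K_2=\langle v''^2\rangle,\qquad K_1=P\langle v'^2\rangle,\qquad N=\langle v(v-1)^2\rangle.$$
Averaging $v$ times (3), and averaging (4), give $K_2-K_1=N$ and $3K_2-K_1=(\mu-2N)/3$. Hence
$$K_2=\frac{\mu-5N}6,\qquad K_1=\frac{\mu-11N}6,\qquad0<N\le\frac\mu{11}. \tag{15}$$
Since $N\ge m\langle(v-1)^2\rangle=m(1-\mu)$, we obtain $\mu>11/15$.

Also $N=\gamma+\mu(1-\mu)(2\mu-1)$, so $(1-\mu)(2\mu-1)<1/11$. This concave function exceeds $1/11$ at both $11/15$ and $7/8$. Therefore $\mu>7/8$. ∎

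### 3.3. Hyperbolicity and uniqueness

**Proposition 4.** *The function $e$ has exactly one zero $m_*$. It is defined and negative on $(0,m_*)$, and positive wherever it is defined above $m_*$.*

*Put $M_*=\Phi(m_*)$. In the coordinates $(v,v''')$, the return map between maxima has a hyperbolic fixed point $(M_*,0)$ with positive multipliers. Its unstable direction has positive slope and its stable direction has negative slope.*

*Proof.* Consider first any zero of $e$, with solution $V$ and half period $T$. By Lemma 2, each pair $(m,M)$ near its extreme values is joined by a nearby increasing solution segment. Let $S(m,M)$ be its action,
$$\int\left(\tfrac12v''^2-\tfrac P2v'^2+G\right)dz=\int_m^M\left(\tfrac29\rho_v^2-\tfrac P2\rho^{2/3}+G\rho^{-2/3}\right)dv.$$
The first variation and $H=0$ show that $v'''=S_m$ at the minimum and $v'''=-S_M$ at the maximum. Lemma 2 then gives $S_{mM}>0$.

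The second integrand is convex in $(\rho,\rho_v)$ and has Euler–Lagrange equation (10). So the segment minimizes the action among increasing functions, of any length, with nondegenerate extrema $m$ and $M$. The boundary terms in this comparison vanish by (11).

Use the competitors $\mu+\theta+a(V(z/\ell)-\mu)$. Their action divided by $T$ is
$$\tfrac12a^2(K_2\ell^{-3}-K_1\ell^{-1})+\ell\,\big\langle G(\mu+\theta+a(V-\mu))\big\rangle.$$
This majorizes $S/T$, with equality at $(\theta,a,\ell)=(0,1,1)$. By (15), its Hessian there is
$$\begin{pmatrix}1-2\mu&-2\sigma^2&0\\-2\sigma^2&-\gamma&-(\mu+N)/3\\0&-(\mu+N)/3&(5\mu-19N)/6\end{pmatrix}.$$
The pair $(m,M)$ is an invertible affine function of $(\theta,a)$. Minimizing over the variation of $\ell$ and using $\gamma,N>0$ gives
$$T^{-1}D^2_{\theta,a}S\le\begin{pmatrix}1-2\mu&-2\sigma^2\\-2\sigma^2&-2\mu/15\end{pmatrix}.$$
For $7/8<\mu<1$, the determinant on the right exceeds $\mu(\frac1{10}-\frac1{16})$. Thus $D^2S$ is negative definite.

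The map from $(v,v''')$ at the minimum to $(v,v''')$ at the maximum has Jacobian
$$\frac1{S_{mM}}\begin{pmatrix}-S_{mm}&1\\S_{mm}S_{MM}-S_{mM}^2&-S_{MM}\end{pmatrix}.$$
Its entries are positive and its determinant is one. In particular, $e'>0$ at every zero of $e$. By reversibility, the descending map has the same Jacobian with the diagonal entries exchanged. The product is a positive matrix of determinant one, which proves the claims about the fixed point.

It remains to count zeros. Let $E_-$ and $E_0$ be the sets where $e$ is defined and is negative or zero, respectively. Let $E_+$ be the rest of $(0,3/2)$. The set $E_-$ is open. So is $E_+$, because a limit of maxima with $v'''\le0$ cannot lie at the level $3/2$, by fact 2.

By (12), $E_+$ contains $[1,3/2)$. As $m\to0$, the function $v/m$ converges to an oscillatory solution of the linearized equation. Hence $\Phi(m)\to0$, and (12) puts small $m$ in $E_-$. Connectedness shows that $E_0$ is nonempty.

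Each point of $E_0$ has $E_-$ immediately to its left and $E_+$ immediately to its right. The interval between two consecutive such points would be disconnected, so there is only one. ∎

This solution is $V_P$. It depends analytically on $P$ by the implicit function theorem.

## 4. Traveling dispersive shock waves

### 4.1. Selection of the wavetrain

**Lemma 5.** *Let a solution have a maximum $M\in(0,3/2)$ at $z=0$, with $v'''(0)=g$ and $(M,g)\ne(M_*,0)$.*

(i) *If $M\ge M_*$ and $g\ge0$, it stays positive for $z>0$ and escapes.*

(ii) *If $M\le M_*$ and $g\le0$, it changes sign at some $z>0$, and its maxima strictly decrease until then.*

*Proof.* (i) Let $m'$ be the largest root of $\Phi(m')=M$. Then $m'\ge m_*$ and $e(m')\ge0$. The reflected segment from $M$ down to $m'$ starts with third derivative $-e(m')<g$. By Lemma 2, the next minimum $m_1$ of $v$ exceeds $m'$, so $\Phi(m_1)>M$.

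Read backward from this minimum, $v$ rises only to $M$. Lemma 2 therefore gives $v'''>0$ there. Going forward, $v$ either escapes or reaches a maximum $M_1>\Phi(m_1)>M$.

In the second case choose $m''>m_1$ with $\Phi(m'')=M_1$. Comparing backward from $M_1$ gives $v'''>e(m'')>0$ at that maximum. The step can therefore be repeated.

If it repeats forever, the maxima increase to some $\bar M$. Translates of $v$ centered at the maxima have a subsequence converging to a solution with global maximum $\bar M$, at which $v'''\ge0$. Fact 2 gives $\bar M<3/2$. One more step takes this solution above $\bar M$, a contradiction.

(ii) Let $m'\le m_*$ be the smallest root of $\Phi(m')=M$, and reverse the inequalities. Either $v$ descends to zero and changes sign, or its next minimum satisfies $0<m_1<m'$. In the latter case $\Phi(m_1)<M$, so $v'''<0$ there, and the next maximum satisfies $M_1<\Phi(m_1)$. Choosing $m''<m_1$ with $\Phi(m'')=M_1$ gives $v'''<e(m'')<0$ at that maximum.

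If this repeats forever, the maxima decrease to some $\bar M$, which is positive by fact 3. A limit of translates is a positive solution with a maximum $\bar M$ at which $v'''\le0$. Its next maximum is nondegenerate and below $\bar M$. Then $v$ also has maxima below $\bar M$ arbitrarily far to the right, a contradiction. ∎

*Proof of Theorem 1(a).* At any maximum, reversing $z$ changes the sign of $g$. By Lemma 5, a solution that is bounded and positive on $\mathbb R$ has $(M,g)=(M_*,0)$ at every maximum. It is therefore $V_P$. Since $\Delta=2|c|\mu$, Lemma 3 gives (5).

Now let $v$ be bounded, decaying at $-\infty$, and eventually nonnegative. It has a last zero by facts 2 and 3. Beyond that zero, Lemma 5 forces $M<M_*$ and $g>0$ at each maximum. Part (ii), applied backward, shows that these maxima increase.

Every limit of translates centered at the maxima is bounded and positive, so it is $V_P$. Hence $(M,g)\to(M_*,0)$. Hyperbolicity gives exponential convergence with an asymptotic phase. ∎

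### 4.2. Large jumps: existence

We show that the unstable manifold of the origin contains a path on which $v$ is positive and rises above $M_*$.

Let $L(s)=s^4+Ps^2+1$. One root is $\nu=\alpha+i\beta$, where $\alpha=\frac12\sqrt{2-P}$ and $\beta=\frac12\sqrt{2+P}$. Seek $v(z;Z)=W(Ze^{\nu z})$, with
$$W(Z)=\sum_{j+k\ge1}a_{jk}Z^j\bar Z^k,\qquad a_{10}=a_{01}=1.$$
Equation (3) is equivalent to the recursion
$$L(j\nu+k\bar\nu)\,a_{jk}=[W^2]_{jk},\qquad j+k\ge2, \tag{16}$$
where the right side is the coefficient of $Z^j\bar Z^k$. In particular $a_{kj}=\overline{a_{jk}}$.

**Lemma 6.** *Take $Z_0=3/4$ for $0\le P\le3/2$, and $Z_0=2/3$ for $3/2<P\le5/3$. The series converges absolutely for $|Z|\le Z_0$. Moreover, $W>0$ on the real interval $(0,Z_0]$, and $W(Z_0)>M_*$.*

*Proof.* Put $n=j+k$, $l=|j-k|$ and $d_{n,l}=|L(j\nu+k\bar\nu)|$. Factoring $L$ gives
$$d_{n,l}^2=\prod_{\pm,\pm}\big((n\pm1)^2\alpha^2+(l\pm1)^2\beta^2\big),\qquad d_{n,n}=(n^2-1)\sqrt{(n^2+1)^2-n^2P^2}.$$
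So $d_{n,l}$ increases with $n$, and with $l$ in steps of two. It is nonincreasing in $P$, by the first formula when $l\le n-2$ and by the second when $l=n$. Lower bounds can thus be read off at the right end of each $P$ interval. For $n\ge5$ it suffices to check $d_{5,1}$ and $d_{6,0}$.

The first coefficients are
$$a_{11}=\frac2{5-2P},\qquad a_{20}=\frac{-1}{3(5+4P\nu^2)},\qquad a_{21}=\frac{a_{11}+a_{20}}{2(2-P)(1+3\nu^2)}.$$
Their real parts satisfy $\mathrm{Re}\,a_{21}=-\varrho a_{11}^2$ and
$$\mathrm{Re}\,a_{20}=\frac{2P^2-5}{3(25-4P^2)},\qquad\varrho=\frac{(12P^3+32P^2+27P-50)(5-2P)}{48(2-P)(10-3P)(5+2P)}.$$
The function $\mathrm{Re}\,a_{20}$ increases with $P$. On $[0,1]$ we have $|\varrho|\le150/(48\cdot49)<0.07$. On $[1,2)$, $\varrho$ increases, because the cubic and $(5-2P)/(2-P)$ are positive and increasing while $(10-3P)(5+2P)$ decreases.

The other right sides of (16) through order four are
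$$[W^2]_{30}=2a_{20},\qquad[W^2]_{22}=(1-4\varrho)a_{11}^2+2|a_{20}|^2,$$
$$[W^2]_{31}=2(a_{21}+a_{30}+a_{11}a_{20}),\qquad[W^2]_{40}=2a_{30}+a_{20}^2.$$
Write $b_n=Z_0^n\sum_{j+k=n}|a_{jk}|$. These formulas give the following bounds.

| Quantity | $0\le P\le3/2$ | $3/2<P\le5/3$ |
|---|---|---|
| $d_{2,2},\ d_{3,1},\ d_{3,3}\ge$ | $12,\ 4.69,\ 69$ | $11.18,\ 2.98,\ 69$ |
| $d_{4,0},\ d_{4,2}\ge$ | $8,\ 28$ | $5,\ 21.5$ |
| $d=\min_{n\ge5}d_{n,l}\ge$ | $19.8$ | $11.5$ |
| $a_{11}\in$ | $[0.4,\ 1]$ | $[1,\ 1.2]$ |
| $\varrho\in$ | $[-0.07,\ 0.2]$ | $[0.19,\ 0.35]$ |
| $2\,\mathrm{Re}\,a_{20}\ge$ | $-2/15$ | $-1/48$ |
| $\lvert a_{20}\rvert,\lvert a_{21}\rvert,\lvert a_{30}\rvert\le$ | $0.084,\ 0.463,\ 0.003$ | $0.09,\ 0.866,\ 0.003$ |
| $\lvert a_{22}\rvert,\lvert a_{31}\rvert,\lvert a_{40}\rvert\le$ | $0.162,\ 0.04,\ 0.001$ | $0.116,\ 0.091,\ 0.001$ |
| $b_1,b_2,b_3,b_4\le$ | $1.5,\ 0.66,\ 0.40,\ 0.08$ | $1.34,\ 0.62,\ 0.52,\ 0.06$ |

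Take $\tau=0.08$ in the first range and $\tau=0.2$ in the second. If $\sum_{5\le n\le J}b_n\le\tau$, then (16) gives
$$d\sum_{5\le n\le J+1}b_n\le2b_2b_3+b_3^2+(b_4+\tau)(2b_1+2b_2+2b_3+b_4+\tau).$$
The right side is less than $1.54$ and $2.28$, respectively, and so less than $d\tau$. Induction gives $\sum_{n\ge5}b_n\le\tau$, which proves convergence.

For real $Z\in(0,Z_0]$, the quadratic part of $W$ is positive. Hence
$$W(Z)\ge(Z/Z_0)(2Z_0-b_3-b_4-\tau)>0.$$
Finally,
$$W(Z_0)\ge2Z_0+Z_0^2\left(a_{11}-2\varrho Z_0a_{11}^2+2\,\mathrm{Re}\,a_{20}\right)-2|a_{30}|Z_0^3-b_4-\tau.$$
Replace $\varrho$ by its upper bound. The bracket is then concave in $a_{11}$, and its endpoint values exceed $0.21$ and $0.5$, respectively. Thus $W(Z_0)>1.45$ in the first range and $W(Z_0)>1.29$ in the second. Both exceed $M_*$ by Lemma 3. ∎

The functions $v(z;Z)$ solve (3) for $z<0$, decay exponentially at $-\infty$, and have zero energy. We continue them forward by the differential equation. They depend analytically on $Z$.

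**Proposition 7.** *For $0\le P\le5/3$, some $Z_*\in(0,Z_0)$ gives a solution that is positive for $z\ge0$ and converges to $V_P$. On the section of maxima, an arc of the unstable manifold of $0$ crosses from one side of the local stable curve of $(M_*,0)$ to the other.*

*Proof.* Let $A_-$ be the set of $Z\in(0,Z_0]$ for which $v(z;Z)<0$ at some $z>0$. Let $A_+$ be the set for which $v$ stays positive for $z\ge0$ and escapes. These sets are disjoint and relatively open. For small $Z$ we have $v=2Ze^{\alpha z}\cos\beta z+O(Z^2)$ on bounded intervals, so $Z\in A_-$.

For $Z=Z_0$, follow $v$ from the last $z<0$ at which $v=M_*$. It either escapes directly or reaches a maximum above $M_*$. At that maximum $v'''>0$, since otherwise Lemma 5(i) would make it escape backward. Lemma 5(i) now gives $Z_0\in A_+$.

Hence $Z_*=\sup A_-$ belongs to neither set. Its solution stays in $(0,3/2)$ for $z\ge0$, and converges to $V_P$ by Section 4.1.

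Write the local stable curve as an analytic graph $g=\Gamma(M)$. Choose a late maximum of $v(\cdot;Z_*)$ that lies on this graph. It continues to a maximum with data $(M(Z),g(Z))$ for nearby $Z$, and $v$ is positive from $z=0$ up to that maximum. Set $D(Z)=g(Z)-\Gamma(M(Z))$.

If $D$ is small and positive, the iterates follow the unstable direction into the quadrant $M>M_*$, $g>0$. Then $Z\in A_+$ by Lemma 5. If $D$ is small and negative, they enter the opposite quadrant and $Z\in A_-$. If $D=0$, then $Z$ lies in neither set.

Points of $A_-$ accumulate at $Z_*$ from the left, so the analytic function $D$ has an isolated zero there. It is negative on the left. It is positive on the right, by the definition of $Z_*$. ∎

*Proof of Theorem 1(b).* The range $0<P\le5/3$ is $c\le-9/25$. By (5), $\Delta(-9/25)<18/25$ and $\Delta(c)\to\infty$ as $c\to-\infty$. The claim about jumps follows by continuity. ∎

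### 4.3. Persistence in water waves and optics

*Proof of Theorem 2.* Fix $P\in[0,5/3]$ and apply Lemma 1 to either system of Section 2. At the maximum of $V_P$ we have $\partial H/\partial v''=-v''\ne0$. Near this point, the perturbed zero energy surface therefore meets $\{v'=0\}$ in a transverse section with coordinates $(v,v''')$.

The perturbed return map is $C^1$ close to the original one. Its hyperbolic fixed point and local stable curve persist.

Compact pieces of the unstable manifold of the origin also persist, and they lie in the perturbed zero energy surface. The arc of Proposition 7 thus becomes an arc whose endpoints still lie on opposite sides of the stable curve. The two must meet.

The orbit through an intersection point has the stated limits and is uniformly bounded in the scaled variables. For small $\epsilon$ it remains in the region where the reduction is valid. The same argument allows small changes in $P$, so compactness gives a uniform $\epsilon_0$. ∎

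### 4.4. Speeds near the band gap: nonexistence

*Proof of Theorem 1(c).* Averaging (2) gives $\langle F^2\rangle=2c\langle F\rangle$, so a TDSW has $c<0$. For $-1/4\le c<0$, all eigenvalues at the origin are imaginary, and no nonzero solution decays exponentially. It remains to exclude $P$ slightly below $2$.

Equation (3) is Hamiltonian in the variables $v,v',v'',v'''+Pv'$, with a symplectic form independent of $P$. At $P=2$ the origin has non-semisimple double eigenvalues $\pm i$. An analytic symplectic change of variables gives the Sokol'skii normal form [12],
$$\pm H=\Lambda+\tfrac12|p|^2+a|q|^4+a'|q|^2\Lambda+a''\Lambda^2+O_5,\qquad\Lambda=q_1p_2-q_2p_1.$$
Here $a>0$, the case in which envelope solitary waves bifurcate [7]. The sign can be checked from the small periodic waves $v=\delta\cos kz+\delta^2(\frac12+\frac1{18}\cos2kz)+\cdots$. They satisfy $(k^2-1)^2\sim\frac{19}{18}\delta^2$, while the normal form gives $(k-1)^2\sim4a|q|^2$.

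Replace $(q,p)$ by $(\varepsilon q,\varepsilon^2p)$ and divide the Hamiltonian by $\varepsilon^3$. For $|P-2|\le\varepsilon^3$ it becomes
$$\Lambda+\varepsilon K+O(\varepsilon^2),\qquad K=\tfrac12|p|^2+a|q|^4,$$
with the remainder bounded on fixed complex neighborhoods.

Near the shell $1\le K\le2$, the zero energy surface is an $O(\varepsilon)$ graph over $\{\Lambda=0\}$. We take this graph along a rotation-equivariant projection. The set $\{\Lambda=0\}$ is doubly covered by $(q,p)=(Xe^{i\theta},Ye^{i\theta})$, and the lifted flow is
$$\theta'=1+O(\varepsilon^2),\qquad X'=\varepsilon Y+O(\varepsilon^2),\qquad Y'=-4\varepsilon aX^3+O(\varepsilon^2).$$
Use action-angle variables for $\frac12Y^2+aX^4$. The return map for $\theta$ is
$$(\varphi,I)\mapsto\big(\varphi+\varepsilon CI^{1/3}+O(\varepsilon^2),\ I+O(\varepsilon^2)\big),\qquad C\ne0.$$

This map is exact symplectic for the induced area form, because the flow preserves $\oint p\cdot dq$. Every closed curve encircling the annulus therefore meets its image. Moser's small twist theorem [13] states that an analytic annulus map of this form with this intersection property has an encircling invariant curve when $\varepsilon$ is small.

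That curve generates an invariant torus separating the two boundaries of the lifted shell. No zero energy orbit can cross the shell. Every orbit issuing from the origin thus satisfies $|v|=O(\varepsilon)$ for all $z$.

Fix $\varepsilon$ so small that $|v|<1$. Since $M_*>1$, such an orbit cannot approach $V_P$. By part (a), no TDSW exists for $2-\varepsilon^3\le P<2$. Take $c_*=-(2-\varepsilon^3)^{-2}$. ∎

## 5. Discussion/Conclusion

Theorems 1 and 2 answer both existence questions raised in [1]. The Kawahara range includes the principal example $\Delta=1$ of that paper, and the observed threshold $0.58$ lies inside the proved interval $(0.4375,\,0.72)$.

The threshold is not set by linear resonance. For speeds just below $-1/4$, the constant state is hyperbolic and a hyperbolic wavetrain satisfies the jump conditions. Invariant tori nevertheless separate them, so the jump conditions alone do not decide whether a shock profile exists.

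For water waves, Benjamin and Lighthill [14] argued that a steady undular bore of gravity waves requires some loss of energy at its front. With weak enough dispersion and $B<1/3$, Theorem 2(a) shows that no loss is needed. A uniform stream passes to a wavetrain of lower mean level with the same flux, Bernoulli constant and flow force.

Several questions remain open. The value $c_*$ is not explicit, and existence is undecided between $-9/25$ and $c_*$. We have not proved that $\Delta(c)$ is monotone or counted the transitions at a given speed. Our results concern the steady core of the shock, and do not address its stability or its emergence from step data.

## References

1. P. Sprenger and M. A. Hoefer, Shock waves in dispersive hydrodynamics with nonconvex dispersion, *SIAM J. Appl. Math.* 77 (2017); arXiv:1606.09229.
2. M. A. Hoefer, N. F. Smyth and P. Sprenger, Modulation theory solution for nonlinearly resonant, fifth-order Korteweg–de Vries, nonclassical, traveling dispersive shock waves, *Stud. Appl. Math.* 142 (2019).
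3. P. Sprenger and M. A. Hoefer, Discontinuous shock solutions of the Whitham modulation equations as zero dispersion limits of traveling waves, *Nonlinearity* 33 (2020), 3268.
4. P. Sprenger, T. J. Bridges and M. Shearer, Traveling wave solutions of the Kawahara equation joining distinct periodic waves, *J. Nonlinear Sci.* 33 (2023); arXiv:2203.01906.
5. T. J. Bridges, D. J. B. Lloyd, D. J. Ratliff and P. Sprenger, Heteroclinic connections between finite-amplitude periodic orbits emerging from a codimension two singularity, arXiv:2602.05680.
6. J. B. van den Berg, G. W. Duchesne and J.-P. Lessard, From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs, arXiv:2507.16798.
7. B. Buffoni, A. R. Champneys and J. F. Toland, Bifurcation and coalescence of a plethora of homoclinic orbits for a Hamiltonian system, *J. Dynam. Differential Equations* 8 (1996).
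8. B. Buffoni, M. D. Groves and J. F. Toland, A plethora of solitary gravity-capillary water waves with nearly critical Bond and Froude numbers, *Phil. Trans. R. Soc. A* 354 (1996), 575–607.
9. L. A. Peletier and W. C. Troy, *Spatial Patterns: Higher Order Models in Physics and Mechanics*, Birkhäuser, 2001.
10. J. B. van den Berg and R. C. Vandervorst, Second order Lagrangian twist systems: simple closed characteristics, *Trans. Amer. Math. Soc.* 354 (2002).
11. X. Cabré, E. Fontich and R. de la Llave, The parameterization method for invariant manifolds I, *Indiana Univ. Math. J.* 52 (2003).
12. L. M. Lerman and A. P. Markova, On stability at the Hamiltonian Hopf bifurcation, *Regul. Chaotic Dyn.* 14 (2009), 148–162.
13. C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics*, Springer, 1971, §§32–34.
14. T. B. Benjamin and M. J. Lighthill, On cnoidal waves and bores, *Proc. R. Soc. A* 224 (1954).
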